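\documentclass[10pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Hnn}{\mathbb{H}^{n+1}}
\newcommand{\W}{\mathfrak{W}}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Ivanov, Minchev and
Vassilev: a compact quaternionic contact (qc) hypersurface of a hyper-K\"ahler
manifold is either totally umbilical or, after a qc-conformal change, locally
equivalent to the 3-Sasakian sphere. The proof uses the Codazzi equation, the
Bianchi identities and two evaluations at a maximum point. It shows that in the
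second case the ambient curvature vanishes along the hypersurface, and it gives
the local equivalence by an explicit map.
\end{abstract}

\title[Rigidity of non-umbilical quaternionic contact hypersurfaces]
{A short proof of the rigidity of non-umbilical quaternionic contact hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\setcounter{tocdepth}{2} \tableofcontents

\section{Introduction}

Quaternionic contact (qc) structures appeared in the work of Biquard \cite{Biq}
as the boundary geometry of asymptotically hyperbolic quaternionic-K\"ahler
metrics. They are a quaternionic counterpart of strictly pseudoconvex CR
structures, but they are seldom inherited by real hypersurfaces. Duchemin
\cite{Du} found that a hypersurface of a hyper-K\"ahler manifold inherits one
exactly when its second fundamental form is definite and quaternion invariant on
the maximal quaternionic subbundle of the tangent bundle. Such hypersurfaces are
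called \emph{qc-hypersurfaces}. Every 3-Sasakian manifold is a totally umbilical
qc-hypersurface of its cone, so compact umbilical examples are plentiful. Ivanov,
Minchev and Vassilev \cite[Theorem 1.1]{IMV3} discovered that all other compact
examples have the same local geometry. The aim of this paper is to give an
elementary proof of their result, which we obtain in the following form.

\begin{thrm}\label{t:main1}
Suppose that a compact qc-hypersurface $M$ of a hyper-K\"ahler manifold $K$ is
not totally umbilical, and let $\hat\eta$ be its embedded qc structure. Then
there is a positive function $f$ on $M$ such that $f\hat\eta$ is locally
qc-equivalent to the standard 3-Sasakian sphere. In particular, $f\hat\eta$ is
qc-Einstein and has positive qc-scalar curvature. Moreover, the curvature tensor
of $K$ vanishes at every point of $M$.
\end{thrm}

The local theorem in dimension seven, \cite[Theorem 1.2]{IMV3}, comes as a
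by-product in Section~\ref{s:local}.

\begin{thrm}\label{t:main2}
If a seven dimensional qc-hypersurface of a hyper-K\"ahler manifold is not
totally umbilical, then a positive multiple $f\hat\eta$ of its embedded qc
structure is qc-Einstein and locally qc-equivalent to one of the model spaces
\eqref{e:models}.
\end{thrm}

The proof of Theorem~\ref{t:main1} in \cite{IMV3}, the only one we know of,
starts from \cite[Theorem 3.1]{IMV2}. That theorem says that a multiple of the
second fundamental form extends to a parallel form $\W$ on $TK|_M$, and it is
proved by a volume normalization and the structure equations of the Biquard
connection. From $\W$ one derives a third order system for a function on $M$,
rewrites it for an auxiliary Riemannian metric, and applies the sphere theorem of
Gallot \cite{Ga} and Tanno \cite{Ta}. The conclusion is then reached through the
qc-conformal curvature tensor and the flatness theorem of \cite{IV}, followed by
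a classification of qc-conformally flat qc-Einstein spaces.

We use none of these results, and we work only with the ambient Levi-Civita
connection $D$. Section~\ref{s:parallel} obtains $\W$ directly from the Codazzi
equation. In Section~\ref{s:compact} compactness shows that $\W$ is positive
definite, and this gives a section $\xi$ of $TK|_M$ with $D_A\xi=A$ for all
tangent vectors $A$. If $M$ is not totally umbilical, the eigenspaces of $\W$
split $TK|_M$. The second Bianchi identity then gives a \emph{first order}
equation $V\psi=2(1+t)\psi$, where $V$ is a vector field, $t\geq0$, and $\psi$ is
a weighted square norm of a component of the curvature. Evaluation at a maximum
of $\psi$ shows that $TK|_M$ is flat. In a parallel frame, $\xi$ itself is the
required map to the sphere.

Several ingredients have precedents. The existence of $\W$ and the degeneracy of
the ambient curvature in the normal direction are due to \cite{IMV2}; only their
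proofs are different here. For complex hypersurface geometry in flat space, a
related characterization of Hermitian quadrics is given in \cite{DT}. The
description of the curvature by a symmetric quartic is standard, see \cite{Sa}.
Matveev and Mounoud \cite{MM} also deduce the positivity of a parallel tensor
from a Hessian at an extremum. Finally, Lemma~\ref{l:flat} is a version of
Gallot's theorem \cite{Ga} that a reducible cone over a complete manifold is
flat, see \cite{Le} for an exposition. We prove it by differentiating the
curvature along its nullity, a device familiar from \cite{Ro}, and need neither
the cone nor its foliations and geodesics.

\begin{conv}\label{conven}
The following conventions are in force in all sections.
\begin{enumerate}[a)]
\item Manifolds are smooth, connected and without boundary, and
$\dim M=4n+3$ with $n\geq1$.
\item The index $s$ runs over $\{1,2,3\}$. The letters $J,J'$ denote any two
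anticommuting unit imaginary quaternions.
\item $A,B,C$ are tangent to $M$, $X,Y,Z$ are horizontal, and $u,v$ belong to
$TK|_M$.
\item Tensors and connections are extended complex linearly. Norms are taken with
respect to the metric of $K$.
\end{enumerate}
\end{conv}

\section{Preliminaries}

\subsection{Quaternionic contact manifolds}

Locally, a qc structure on $M$ consists of a 1-form $\eta=(\eta_1,\eta_2,\eta_3)$
whose kernel $H$ has rank $4n$, a positive definite metric $g$ on $H$, and
$g$-orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ on $H$, such that
$d\eta_s(X,Y)=2g(I_sX,Y)$. For a positive function $f$, the structure
$(f\eta,fg,I_s)$ lies in the same qc-conformal class. A diffeomorphism which
preserves $\eta_s$ and $I_s$, and hence $g$, is a \emph{qc-equivalence}.

The model spaces are the zero sets in $\Hnn=\HH^n\times\HH$ of the functions
\begin{equation}\label{e:models}
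\rho=|q|^2+|p|^2-1,\qquad \rho=|q|^2-|p|^2+1,\qquad \rho=|q|^2+\mathrm{Re}\,p,
\end{equation}
with $\tilde\eta_s=-\frac12\,d\rho\circ J_s$ and $I_s=J_s|_H$, where $J_s$ are
the complex structures of $\Hnn$. They are the 3-Sasakian sphere, the hyperboloid
and the quaternionic Heisenberg group. All three are qc-Einstein, with positive,
negative and zero qc-scalar curvature respectively \cite{IMV1,IMV2}. The
qc-Einstein condition and the qc-scalar curvature are local invariants of
qc-equivalence, and nothing else about them will be needed.

\subsection{Quaternionic contact hypersurfaces}

Let $(K,G,J_1,J_2,J_3)$ be hyper-K\"ahler, with Levi-Civita connection $D$. For a
hypersurface $M$ with unit normal $N$ we put $E=TK|_M$ and $\nu=G(N,\cdot)$. The
quaternions act on $E$ through the $J_s$, and the horizontal space is
$H=(\HH N)^\perp$. The second fundamental form is $-h$, where
\begin{equation}\label{e:h}
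h(A,B)=G(D_AN,B)=-\nu(D_AB).
\end{equation}
By \cite[Proposition 2.1]{Du}, $M$ is a qc-hypersurface if and only if, for one
of the two choices of $N$,
\begin{equation}\label{e:qc}
h(JX,JY)=h(X,Y)\quad\text{for all } J,\qquad h(X,X)>0\quad\text{for } X\neq0 .
\end{equation}
We assume this from now on. The inequality fixes $N$ globally. The embedded qc
structure is
\[
\hat\eta_s=G(J_sN,\cdot)|_{TM},\qquad \hat g=h|_H,\qquad I_s=J_s|_H .
\]

\subsection{Hermitian forms and the ambient curvature}

We call a symmetric bilinear form on $E$ \emph{Hermitian} if it is invariant
under the unit quaternions. The same letter denotes the corresponding
$G$-self-adjoint, $\HH$-linear endomorphism. For each $u\in E$ there is a $J$
with $Ju\in TM$, since this is one linear condition on $J$. Hence a Hermitian
form is determined by its restriction to $TM$.

Let $E_J$ be the $\sqrt{-1}$-eigenbundle of $J$ in $E\otimes\C$. It is preserved
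by $D$, and it contains the subbundles
\[
F_J=E_J\cap(TM\otimes\C)=E_J\cap\ker\nu,\qquad
H_J=E_J\cap(H\otimes\C)=F_J\cap\ker(\nu\circ J'),
\]
each of complex codimension one in the preceding one.

Write $R(u,v)=[D_u,D_v]-D_{[u,v]}$ for the curvature of $K$ at points of $M$, and
$R(u,v,u',v')=G(R(u,v)u',v')$. Each $R(u,v)$ is $\HH$-linear, so by pair symmetry
$R(qu,qv)=R(u,v)$ for every unit quaternion $q$. Thus, for any Hermitian form
$b$,
\begin{equation}\label{e:type}
b(u,Ju)=0,\qquad b(E_J,E_J)=0,\qquad R(E_J,E_J)=0 .
\end{equation}
On $E_{J_1}$ consider the 4-linear form
\[
\Phi(z_1,z_2,z_3,z_4)=R(z_1,J_2z_2,z_3,J_2z_4).
\]
It is symmetric in $z_1,z_2$ by the $J_2$-invariance of $R$. It is symmetric in
$z_1,z_3$ by the first Bianchi identity and \eqref{e:type}. It is also unchanged
when the two pairs are exchanged. Therefore $\Phi$ is totally symmetric.

\section{The parallel form and the calibrating function}\label{s:parallel}

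In this section $M$ is any qc-hypersurface. We first extend the invariance in
\eqref{e:qc} beyond the horizontal space.

\begin{lemma}\label{l:inv}
We have $h(JA,JB)=h(A,B)$ whenever $A,B,JA,JB$ are all tangent to $M$.
\end{lemma}

\begin{proof}
It suffices to prove $h(F_J,F_J)=0$, since the claim is the real part of
$h(A-\sqrt{-1}JA,B-\sqrt{-1}JB)=0$. By \eqref{e:qc} we know that $h(H_J,H_J)=0$.

Let $Y,Z$ be local sections of $H_J$, and let $U$ be a local section of $F_J$
with $h(Y,U)=h(Z,U)=0$. By \eqref{e:h}, $D_YU$ and $D_ZU$ are sections of $F_J$.
Applying $\nu$ to the identity $R(Y,Z)U=0$ and using \eqref{e:h} again, we get
\begin{equation}\label{e:cod0}
h(Y,D_ZU)=h(Z,D_YU)+h([Y,Z],U).
\end{equation}
We may always take $U=Z$ or $U=Y$. In particular $D_YZ\in F_J$, and
$\nu(J'D_YZ)=-h(Y,J'Z)$ is skew-symmetric in $Y,Z$. It follows that
$D_ZZ\in H_J$.

Now let $Z$ be nowhere zero and $Y=J'\bar Z$. Then
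\[
\nu(J'D_YZ)=-\nu(J'D_ZY)=-h(\bar Z,Z)\neq0 .
\]
Hence each of the vectors $[Y,Z]=D_YZ-D_ZY$ and $D_YZ+[Y,Z]$ spans $F_J$ modulo
$H_J$. For $U=Z$, equation \eqref{e:cod0} reads $h(Z,D_YZ+[Y,Z])=0$. As $Z$ is
arbitrary, this gives $h(H_J,F_J)=0$. Consequently \eqref{e:cod0} applies to
every section $U$ of $F_J$, and it reduces to $h([Y,Z],U)=0$. Thus
$h(F_J,F_J)=0$.
\end{proof}

\begin{lemma}\label{l:ext}
The form $h$ is the restriction to $TM$ of a smooth Hermitian form $W$ on $E$.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the $h$-orthogonal complement of $H$ in $TM$, a bundle of
rank three, and let $0\neq B\in\mathcal V$. Then $E=H\oplus\HH B$ at the given
point, and the three dimensional space $\HH B\cap TM$ is spanned by $B$ and the
tangent vectors of the form $JB$. For these, Lemma~\ref{l:inv} gives
$h(JB,X)=-h(B,JX)=0$. So $\mathcal V=\HH B\cap TM$. Any two $G$-orthonormal
vectors of $\mathcal V$ are therefore related by some $J$, and $h$ takes the same
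value on them by Lemma~\ref{l:inv}. Hence $h=cG$ on $\mathcal V$ for a smooth
function $c$. Take $W=h\oplus cG$ on $E=H\oplus\HH\mathcal V$.
\end{proof}

Put $\beta(A)=W(A,N)$ and $T_A=D_AW+\beta(A)W$. For each $A$, the form $T_A$ is
Hermitian. By \eqref{e:h},
\begin{equation}\label{e:DN}
D_AN=WA-\beta(A)N .
\end{equation}
Differentiating \eqref{e:DN}, skew-symmetrizing and pairing with $C$ gives the
Codazzi equation in the form
\begin{equation}\label{e:codazzi}
T_A(B,C)-T_B(A,C)=R(A,B,N,C).
\end{equation}
We show that the right-hand side vanishes, and then that $T$ does.

\begin{lemma}\label{l:null}
We have $R(N,\cdot)=0$.
\end{lemma}

\begin{proof}
Let $U\in F_J$. Since $\nu$ is non-zero on $E_J$, there is $A\in TM\otimes\C$
with $A-J'U\in E_J$. By \eqref{e:type} and \eqref{e:codazzi},
\[
R(U,J'U,N,U)=R(U,A,N,U)=T_U(A,U)-T_A(U,U)=T_U(J'U,U)=0 .
\]
Apply this to $J=qJ_1q^{-1}$, $J'=qJ_2q^{-1}$ and $U=qz$, where $q$ is a unit
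quaternion and $z\in E_{J_1}$. With $v=q^{-1}N$ we obtain
\begin{equation}\label{e:cubic}
R(z,J_2z,z,v)=0\qquad\text{whenever } z\in E_{J_1},\ v\in\HH N,\ G(z,v)=0 .
\end{equation}

Decompose $E_{J_1}=H_{J_1}\oplus L$, where $L=E_{J_1}\cap(\HH N\otimes\C)$. Let
$w\in L$ and $v=2\,\mathrm{Re}(J_2w)\in\HH N$. Then
$v-J_2w=\overline{J_2w}\in E_{J_1}$, so by \eqref{e:type} we may replace $v$ by
$J_2w$ in both equations of \eqref{e:cubic}. For $x\in H_{J_1}$ and $r\in\R$, the
vector $z=x+rw$ satisfies $G(z,J_2w)=0$. Hence
\[
\frac{d}{dr}\,\Phi(z,z,z,z)=4\,\Phi(z,z,z,w)=0 .
\]
So the quartic $\Phi$ has the same value at $x+w$ as at $x$, that is, it factors
through the projection onto $H_{J_1}$. By polarization,
$\Phi(w,\cdot,\cdot,\cdot)=0$ for all $w\in L$. Since
$E\otimes\C=E_{J_1}\oplus J_2E_{J_1}$ and $J_2E_{J_1}=E_{-J_1}$, this and
\eqref{e:type} give $R(w,\cdot)=0$. Take $w=N-\sqrt{-1}J_1N$ and pass to real
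parts.
\end{proof}

\begin{prop}\label{p:parallel}
There are a positive function $f$ on $M$ and a $D$-parallel Hermitian form $\W$
on $E$ such that
\begin{equation}\label{e:key}
\W|_{TM}=fh,\qquad D_A(fN)=\W A .
\end{equation}
Every endomorphism $R(u,v)$ commutes with $\W$.
\end{prop}

\begin{proof}
By \eqref{e:codazzi} and Lemma~\ref{l:null}, $T_A(B,C)$ is totally symmetric on
$TM$. Given $A$, choose $J$ with $JA\in TM$. Then
\[
T_A(A,A)=T_A(JA,JA)=T_{JA}(A,JA)=0 .
\]
Thus every $T_A$ vanishes on $TM$ and, being Hermitian, on $E$. In other words,
$D_AW=-\beta(A)W$. The form $W$ is nowhere zero, so $f=1/|W|$ is smooth and
satisfies $df=f\beta$. Therefore $\W=fW$ is parallel, and \eqref{e:key} follows
from \eqref{e:DN}. A parallel endomorphism of $E$ commutes with all $R(A,B)$, and
by Lemma~\ref{l:null} every $R(u,v)$ is of this form.
\end{proof}

As in \cite{IMV2}, we call $f$ the \emph{calibrating function}. The pair
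$(f,\W)$ may be multiplied by any positive constant.

The eigenvalues of $\W$ are constant. If there is only one, then $h$ is
proportional to $G$ and $M$ is totally umbilical. Otherwise, let $P$ be the
orthogonal projection onto one eigenbundle and let $Q=1-P$. Both projections are
non-zero, and both are polynomials in $\W$ with constant coefficients. So they
are parallel and $\HH$-linear, and they commute with every $R(u,v)$.

\section{Compact qc-hypersurfaces}\label{s:compact}

In this section $M$ is compact.

\begin{lemma}\label{l:pos}
The form $\W$ is positive definite.
\end{lemma}

\begin{proof}
By \eqref{e:key}, the function $\phi=\frac12|fN|^2$ has $d\phi(A)=\W(A,fN)$. At a
maximum point of $\phi$ we therefore have $\W(TM,N)=0$, so $H$ and $\HH N$ are
$\W$-orthogonal there. If a horizontal field $X$ is non-zero at this point, then
\eqref{e:h} and \eqref{e:key} give
\[
0\geq XX\phi=\W(D_XX,fN)+\W(X,\W X)=-\W(X,X)\,\W(N,N)+|\W X|^2 .
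\]
Since $\W(X,X)=fh(X,X)>0$, it follows that $\W(N,N)>0$. Hence $\W$ is positive
definite at this point and, being parallel, everywhere.
\end{proof}

We can now define $\xi=\W^{-1}(fN)$. By \eqref{e:key} we have $D_A\xi=A$, and
clearly $\W(\xi,A)=0$. Hence $\W(\xi,\xi)$ is a positive constant. Multiplying
$(f,\W)$ by a constant, which does not change $\xi$, we arrange that
\begin{equation}\label{e:xi}
D_A\xi=A,\qquad \W(\xi,\xi)=1,\qquad TM=\{u\in E:\ \W(\xi,u)=0\}.
\end{equation}

\begin{lemma}\label{l:flat}
If $M$ is not totally umbilical, then $R=0$ at every point of $M$.
\end{lemma}

\begin{proof}
Each $R(u,v)$ annihilates $N$ and commutes with $\W$ and $P$. So it annihilates
$\xi$ and $P\xi$, and it preserves $PE$ and $QE$. By pair symmetry,
\begin{equation}\label{e:split}
R(\xi,\cdot)=R(P\xi,\cdot)=0,\qquad R(Pu,Qv)=0 .
\end{equation}
Thus $R=R_P+R_Q$, where $R_P=R(P\cdot,P\cdot)$ and $R_Q=R(Q\cdot,Q\cdot)$. Put
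\[
t=\W(P\xi,\xi)=\W(P\xi,P\xi)\geq0,\qquad V=P\xi-t\xi .
\]
By \eqref{e:xi}, the field $V$ is tangent to $M$ and $D_AV=PA-tA-dt(A)\xi$. By
\eqref{e:split} we have $R(V,\cdot)=0$, and hence
$(D_AR)(V,\cdot)=-R(D_AV,\cdot)$. The second Bianchi identity now gives
\[
(D_VR)(A,B)=(D_AR)(V,B)-(D_BR)(V,A)=2tR(A,B)-R(PA,B)-R(A,PB).
\]
The first and last expressions both vanish if $A$ or $B$ is replaced by $\xi$, by
\eqref{e:split} and $(D_VR)(\xi,\cdot)=-R(V,\cdot)=0$. So they agree on all of
$E=TM\oplus\R\xi$. Inserting $Qu$ and $Qv$, we obtain the first of the equations
\[
D_VR_Q=2t\,R_Q,\qquad D_V(P\xi)=PV=(1-t)P\xi .
\]
Consequently the function $\psi=|P\xi|^2|R_Q|^2\geq0$ satisfies
\[
V\psi=2(1+t)\psi .
\]
At a maximum point of $\psi$ the left-hand side is zero. Hence $\psi\equiv0$.

On the open set where $R_Q\neq0$ we therefore have $P\xi=0$, and so also
$PA=D_A(P\xi)=0$ for every $A$. Since $P$ is nowhere zero, this set is empty.
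Thus $R_Q=0$. The same argument with $P$ and $Q$ interchanged gives $R_P=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main1}}

\begin{proof}
By Lemma~\ref{l:flat} the connection $D$ on $E$ is flat. It preserves the $J_s$
and the positive definite Hermitian form $\W$. So over a small ball
$\Omega\subset M$ there is a parallel trivialization $E|_\Omega=\Omega\times\Hnn$
in which the $J_s$ are the standard complex structures and $\W$ is the Euclidean
metric. By \eqref{e:xi}, the section $\xi$ becomes a map
\[
\xi:\Omega\longrightarrow S^{4n+3}\subset\Hnn,\qquad d\xi(A)=A .
\]
This map is a local diffeomorphism, and it pulls back the standard contact forms
of the sphere to
\[
(\xi^*\tilde\eta_s)(A)=-\W(\xi,J_sA)=-fG(N,J_sA)=f\hat\eta_s(A).
\]
Its differential commutes with the $J_s$ on $H$. Hence $\xi$ is a local
qc-equivalence from $f\hat\eta$ to the 3-Sasakian sphere. In particular,
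$f\hat\eta$ is qc-Einstein with positive qc-scalar curvature.
\end{proof}

\section{Locally embedded qc-hypersurfaces in dimension seven}\label{s:local}

When $n=1$, the vanishing of the curvature does not require compactness.

\subsection{Proof of Theorem~\ref{t:main2}}

\begin{proof}
Here $PE$ and $QE$ are quaternionic line bundles, and both are eigenbundles of
$\W$. Suppose that $PN=0$ on an open set. Then $PE\subset H$ there, and for
$0\neq X\in PE$ equation \eqref{e:key} gives $\W X=P\W X=D_X(fPN)=0$. This
contradicts $\W(X,X)>0$. So $PN$ spans $PE$ over $\HH$ on a dense set. Each
$R(u,v)$ is $\HH$-linear and annihilates $PN$, so it vanishes on $PE$. The same
holds for $QE$. Thus $R=0$ along $M$.

Over a small ball $\Omega\subset M$, identify $E$ with $\Omega\times\HH^2$ by
parallel transport. Since $D$ is torsion free, the inclusion $T\Omega\to\HH^2$ is
a closed 1-form. It is therefore the differential of an immersion
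$x:\Omega\to\HH^2$. By \eqref{e:key}, $fN=\W x+a$ for a constant vector $a$. The
function $\rho(y)=\W(y,y)+2G(a,y)+c$ on $\HH^2$ has gradient $2fN$ along $x$. For
a suitable constant $c$ it follows that
\[
\rho\circ x=0,\qquad x^*\Big(-\tfrac12\,d\rho\circ J_s\Big)=f\hat\eta_s .
\]
It remains to bring $\rho$ to one of the forms \eqref{e:models} by a quaternionic
affine change of coordinates.

If $\W$ is invertible, we may take $x=\W^{-1}(fN)$ and $a=0$. Then $\W(x,x)$ is
constant on $M$, and $H$ is the $\W$-orthogonal complement of $\HH x$. Since $\W$
is positive definite on $H$, we have $E=H\oplus\HH x$ and $\W(x,x)\neq0$. After
multiplying $(f,\W)$ by a positive constant, $\W(x,x)=\pm1$. This gives the
sphere or the hyperboloid.

If $\W$ is not invertible, its kernel is a quaternionic line and its other
eigenvalue is positive. The kernel is not orthogonal to $a$, for otherwise it
would be orthogonal to $N$ and would lie in $H$. Completing the square gives
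$\rho=|q|^2+\mathrm{Re}\,p$ in suitable coordinates, which is the quaternionic
Heisenberg group.
\end{proof}

\end{document}
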